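\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\env}{\mathcal{E}_n}
\newcommand{\Lo}{\mathcal{L}}
\begin{document}

\title{Non-uniqueness of Hyperviscous Shock Layers and of Their Bottlenecks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shock layer of the one-dimensional, hyperviscous Burgers equation, whose real-space oscillations underlie the energy-spectrum bottleneck, is proved to be non-unique at large dissipativity $\alpha$. The number of stationary layers that join the same two velocities grows faster than any power of $\alpha$. The new layers are bound states of shocks and antishocks with quantized separations. An explicit positivity condition, sharp up to its borderline case, selects the possible patterns. For each pattern we obtain the envelope of the oscillations and the limiting bottleneck, which depends on the pattern.
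\end{abstract}

\maketitle

The energy spectrum $E(k)$ of a turbulent flow follows a power law in the inertial range and drops rapidly in the dissipation range. Just before the drop it rises above the power law; this excess is known as the \textit{bottleneck}~\cite{falkovich,dobler}. It becomes stronger if the Laplacian is replaced by $-(-\nabla^2)^\alpha$, and the limit of large dissipativity $\alpha$ has been linked to Galerkin truncation~\cite{frisch08,br14}. Frisch, Ray, Sahoo, Banerjee, and Pandit~\cite{frisch13} traced the bottleneck of the hyperviscous Burgers equation to the damped oscillations that flank a shock~\cite{boyd}. Their linear theory yields the wavelength and decay rate of these oscillations, but not the amplitude. They also asked whether the nonlinear boundary-layer equation has a unique solution, and they found numerical evidence that it does for $\alpha=2$. Later studies have determined the amplitude and phase numerically~\cite{pauls} and have considered non-integer $\alpha$~\cite{banerjee}. The same equation is a classical example in the theory of connecting orbits. A solution exists for $\alpha=2$~\cite{kopell,mock} and for every integer $\alpha$~\cite{conley}, and McCord proved uniqueness for $\alpha=2$~\cite{mccord}. We know of no published result that decides uniqueness for $\alpha>2$.

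We prove that uniqueness fails for all sufficiently large integers $\alpha$, even among odd solutions, and that the bottleneck is not fixed by $\alpha$ and the velocity jump. In the first part of this study we state the results and construct the solutions, by matching the cores of several jumps to an exactly solvable envelope. In the second part we compute their spectra and show that our condition on the positions of the jumps is also necessary, apart from its borderline case. All arguments are analytical.

Consider a shock of $\partial_tu+u\partial_xu=-\nu(-\partial_x^2)^\alpha u$. After one integration and a change of units, its boundary-layer equation (Eq.~(2) of Ref.~\cite{frisch13}) is
\begin{equation}
Tu=\tfrac12(u^2-1),\qquad u(\mp\infty)=\pm1,\qquad T=(-1)^{\alpha-1}\frac{d^n}{dx^n},\quad n=2\alpha-1 .
\label{ode}
\end{equation}
We call its solutions \textit{profiles} and count them up to translation. The end states are hyperbolic, so they are approached exponentially. Multiplication by $u'$ gives the total dissipation
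\begin{equation}
\int [u^{(\alpha)}]^2\,dx=\tfrac23 .
\label{diss}
\end{equation}
With $\hat g(k)=\int ge^{-ikx}dx$, the compensated spectrum is $E^c(k)=k^2|\hat u(k)|^2/4$; it tends to $1$ as $k\to0$.

Fix $m\ge1$ and put $M=2m+1$ and $\epsilon_j=(-1)^j$. A \textit{pattern} $\bm y$ is a list $y_1<\dots<y_M$ with $y_{m+1}=0$. It defines a step function $\Sigma=\pm1$, with shocks at odd $j$ and antishocks at even $j$, and a density $\rho$:
\begin{equation}
\Sigma(y)=\sum_j\epsilon_j\sgn(y-y_j),\qquad \rho(y)=\sum_j(-1)^{j-1}\sech\pi(y-y_j).
\end{equation}
We call the pattern \textit{admissible} if $\rho>0$ on the real line. Let $t=e^{2\pi y}$ and
\begin{equation}
Q(y)=\prod_j\sinh\pi(y-y_j),\qquad \Pi(y)=\frac{Q(y)}3\sum_j\frac{(-1)^{j-1}}{\sinh\pi(y-y_j)} .
\label{Pi}
\end{equation}
We shall see that, for an admissible pattern, $t^m\Pi=|R(t)|^2$ for real $t$, where $R$ is a polynomial of degree $m$ with all its roots in the upper half-plane. The constant phase of $R$ is fixed below. We set
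\begin{equation}
p=t^{-m/2}R(t),\qquad a=p/\sqrt Q,\qquad \theta_j=\tfrac\pi2(m+1-j)+\arg p(0)-\arg p(y_j).
\label{adef}
\end{equation}
Here $\sqrt Q$ is the product of the principal square roots of the factors of $Q$ in the strip $-1<{\rm Im}\,y<0$, extended by continuity to its edges. Our results are as follows; all limits are for $\alpha\to\infty$ at fixed $m$.

(A) \textit{Let $\bm y$ be admissible. Let the points $x_j=x_j(n)$ satisfy $x_{m+1}=0$, $x_j/n\to y_j$, and $e^{ix_j}\to e^{i\theta_j}$. For all large $n$ there is a profile with exactly $M$ zeros, which are simple and lie at $x_j+o(1)$, and $u(ny)\to\Sigma(y)$ for $y\ne y_j$. It can be taken odd if the $x_j$ are symmetric about $0$. The numbers of profiles, and of odd profiles, with exactly $2m+1$ zeros are at least}
\begin{equation}
\frac{1-o(1)}{(2m)!}\Big(\frac{\alpha\ln2}{\pi^2}\Big)^{2m}\qquad\textit{and}\qquad\frac{1-o(1)}{m!}\Big(\frac{\alpha\ln2}{2\pi^2}\Big)^{m}.
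\label{count}
\end{equation}

(B) \textit{For these profiles, $\sqrt n\,e^{-iny}u(ny)\to a(y)$ and $n[u^{(\alpha)}(ny)]^2\to\frac23\rho(y)$ as distributions, and}
\begin{equation}
n^{-1}E^c(1+\kappa/n)\to\tfrac14|\hat a(\kappa)|^2\qquad\textit{in }L^1_{\rm loc}(d\kappa).
\label{bottle}
\end{equation}

(C) \textit{Conversely, if a sequence of profiles satisfies $u(ny)\to\Sigma(y)$ almost everywhere, for some pattern, then $\rho\ge0$.}

Admissible patterns exist for every $m$. The $\eta$-derivative of $\sech\pi(y-\eta)$ is at most $\pi e^{\pi(\eta-y_1)}\sech\pi(y-y_1)$ in modulus for $\eta\ge y_1$. By pairing the terms $2l$ and $2l+1$ we get $\rho\ge(2-e^{\pi(y_M-y_1)})\sech\pi(y-y_1)$. Hence
\begin{equation}
y_M-y_1<(\ln2)/\pi\quad\text{implies admissibility.}
\label{narrow}
\end{equation}
For the pattern $(-d,0,d)$, the condition $\rho>0$ reads $(2\cosh\pi d-1)\cosh^2\pi y>\sinh^2\pi d$ for all $y$. It is therefore admissible exactly when $\cosh\pi d<2$.

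We write $D=-i\,d/dx$, $\|\cdot\|$ for the $L^4$ norm, and $P$ for the projector onto $|k|<1$. In the proofs, the spectrum of a function means the support of its Fourier transform, and $C$ denotes constants independent of $n$. We fix two even Schwartz functions. The first, $\varphi\ge0$, is positive on $[-1,1]$, has integral $1$, and has its spectrum inside $(-1,1)$. The second, $\sigma$, has compact spectrum and $\hat\sigma=1$ on $[-3,3]$. Besides classical inequalities we use three known facts.

(i) A multiplier $h(D)$ has norm at most $C_q(\sup|h|+{\rm Var}\,h)$ on $L^q$, $1<q<\infty$~\cite{duo}. If $h_n\to h$ almost everywhere and these quantities stay bounded, Plancherel's theorem and interpolation give $h_n(D)\to h(D)$ strongly.

(ii) The finite Hilbert transform is injective on $L^4(-1,1)$, and its range consists of the functions orthogonal to $(1-k^2)^{-1/2}$~\cite{okada}.

(iii) A linear ordinary differential operator of order $n$ with hyperbolic limits at $\pm\infty$ is Fredholm from $W^{n,q}$ to $L^q$. Its index is the unstable dimension at $-\infty$ minus that at $+\infty$~\cite{palmer}.

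We begin with the core of a single jump. The symbol of $T$ is $ik^n$. At $n=\infty$, Eq.~\eqref{ode} thus formally requires that $u$ have no spectrum in $|k|>1$ and that $u^2-1$ have none in $|k|<1$. We claim that there is a real, odd function $U$ with these two properties such that, with $s=\sgn x$ and $W=U-s$,
\begin{equation}
U(x)>0\ \text{ for }x>0,\qquad |W|+|U'|\le C(1+|x|)^{-1/2}.
\label{core}
\end{equation}
Let $K$ be odd, and minimize $\int_0^\pi(Y_+^3/3-Y)\,d\theta/\sin\theta$ over real combinations $Y$ of $\sin j\theta$, with $j$ odd and $j\le K$; here $Y_+=\max(Y,0)$. This convex functional tends to $+\infty$ along every ray, so it has a minimizer $Y$. Let $G$ be the even, $2\pi$-periodic function equal to $Y_+^2-1$ on $[0,\pi]$. It has period $\pi$, and the variations $\delta Y/\sin\theta$ span the $\cos j\theta$ with even $j<K$. Thus $G$, and hence $G'$, is orthogonal to all trigonometric polynomials of degree at most $K$. In particular $Y_+\not\equiv0$.

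Fix $\theta_0\in(0,\pi)$ and put $Y_0=Y(\theta_0)$. The function $H(\theta)=\int_{\theta_0}^\theta(Y-Y_0)G'$ is periodic and vanishes to second order at $\theta_0$. We test $G'$ against the trigonometric polynomial $(Y-Y_0)\cot[(\theta-\theta_0)/2]$ and integrate by parts:
\begin{equation}
\int_{-\pi}^{\pi}\frac{H(\theta)\,d\theta}{\sin^2[(\theta-\theta_0)/2]}=0 .
\label{perid}
\end{equation}
If $Y_0\le0$, then $H(\pm\theta)=\pm\frac23Y_+^3(\theta)+|Y_0|Y_+^2(\theta)$ for $0<\theta<\pi$. The weight in Eq.~\eqref{perid} is larger at $\theta$ than at $-\theta$, so the integral would be positive. Hence $Y>0$ on $(0,\pi)$, $G=Y^2-1$, and $H=(Y-Y_0)^2(2Y+Y_0)/3$.

The functions $U_K(x)=Y(x/K)$ obey $\varphi*U_K^2=1$ and $U_K=\sigma*U_K$. They are therefore bounded uniformly in $K$, and so is each derivative. A subsequence converges locally uniformly to an odd function $U\not\equiv0$, which has the two spectral properties and is non-negative for $x>0$. By dominated convergence Eq.~\eqref{perid} becomes
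\begin{equation}
\int\frac{[U(x)-U(y)]^2\,[2U(x)+U(y)]}{(x-y)^2}\,dx=0\qquad(y>0).
\label{lineid}
\end{equation}
The comparison of $x$ with $-x$ again excludes $U(y)=0$. In Eq.~\eqref{lineid} the half-line $x<0$ contributes $O(1/y)$, so the non-negative integrand on $x>0$ also has integral $O(1/y)$. Since $1-U^2(y)=\int[U^2(x)-U^2(y)]\varphi(x-y)\,dx$, the Cauchy--Schwarz inequality gives $|1-U^2(y)|\le Cy^{-1/2}$ for $y\ge1$. Finally $U'=2\sigma+\sigma'*W$, which completes the proof of Eq.~\eqref{core}.

The core is non-degenerate in the following sense. Let $b=U$ or $b=s$. Then
\begin{equation}
v\in L^4,\quad v=Pv,\quad P(bv)=0,\quad v(0)=0\qquad\Longrightarrow\qquad v=0 .
\label{nondeg}
\end{equation}
Indeed, $\bar v/x$ lies in $L^{4/3}$ and has its spectrum in $[-1,1]$. Hence $\int b|v|^2dx/x=0$, whereas $b/x>0$. Because $P(UU')=0$, it follows in particular that $U'(0)>0$.

We also need the tail of the core. We have $P(sU')=-P(WU')$, and $WU'\in L^{4/3}$ is odd, so its transform is an odd $L^4$ function. Multiplication by $s$ is a Hilbert transform in $k$. By (ii) there is a real function $v_1$, with $\hat v_1\in L^4$ supported in $[-1,1]$, such that $P(sv_1)=-P(WU')$. The Bessel function $J_0$ has $\hat J_0=2(1-k^2)^{-1/2}$, supported in $|k|\le1$, and $\widehat{sJ_0}=-2i\sgn k\,(k^2-1)^{-1/2}$, supported in $|k|\ge1$. Thus Eq.~\eqref{nondeg} gives $U'=\lambda J_0+v_1$ with $\lambda$ real. For $F=U^2-1$ we have $F'/2=\lambda sJ_0+sv_1+WU'$, so
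\begin{equation}
\widehat{U'}=\frac{2\lambda}{\sqrt{1-k^2}}+L^4\quad(|k|<1),\qquad \hat F=\frac{-4\lambda}{|k|\sqrt{k^2-1}}+L^4\quad(|k|>1).
\label{edges}
\end{equation}
To find $\lambda$, we compute the transform of $FU'$ at a small wavenumber $\xi>0$. Only $1<k<1+\xi$ contributes to the convolution, and H\"older's inequality gives
\[
\widehat{FU'}(\xi)=-\frac{2\lambda^2}{\pi}\int_1^{1+\xi}\frac{dk}{\sqrt{(k-1)(1+\xi-k)}}+O(\xi^{1/4})=-2\lambda^2+O(\xi^{1/4}).
\]
On the other hand, $FU'$ is the derivative of $-\frac23s+sW^2+\frac13W^3$. Hence $\widehat{FU'}=-\frac43+\xi h(\xi)$ with $h\in L^4$. Averaging over small $\xi$ gives $\lambda^2=2/3$.

Define the envelope of a function $g$ by $\env g(y)=\sqrt n\,e^{-iny}g(ny)$. Then $\widehat{\env g}(\kappa)=n^{-1/2}\hat g(1+\kappa/n)$ and $\|\env g\|=n^{1/4}\|g\|$. By Eq.~\eqref{edges}, $\widehat{\env W}$ tends, as a distribution, to $-i\sqrt2\lambda|\kappa|^{-1/2}1_{\kappa<0}$. Since also $|\env W|\le C|y|^{-1/2}$, we obtain
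\begin{equation}
\env W\rightharpoonup A(y)=c\,(y-i0)^{-1/2},\qquad |c|^2=\frac1{3\pi},
\label{A}
\end{equation}
weakly in the space $\mathcal X=L^{3/2}+L^4$. We write $A_j(y)=A(y-y_j)$.

We turn now to the equation for the envelope. Put $\chi_n=(1+|k|^n)^{-1}$ and $\eta_n=ik^n\chi_n$, and use the same letters for the multipliers. Equation~\eqref{ode} then takes the form
\begin{equation}
\Phi(u)\equiv\tfrac12\chi_n(u^2-1)-\eta_nu=0,
\label{Phi}
\end{equation}
where $\eta_nu$ means $|D|^{n-1}\chi_nu'$. At $k=1+\kappa/n$ we have $\chi_n\to f(\kappa)=(1+e^\kappa)^{-1}$ and $\eta_n\to i(1-f)$. On $k>0$ this convergence also holds in total variation, because the functions are monotone and their derivatives converge pointwise, with the same total mass in the limit. The envelope is therefore governed by
\begin{equation}
\Lo b=f(D)(\Sigma b)-i[1-f(D)]b .
\end{equation}
This operator is bounded below, uniformly over all measurable $\Sigma=\pm1$:
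\begin{equation}
\|b\|\le C\|\Lo b\|\qquad(b\in L^4).
\label{lower}
\end{equation}
The proof adapts M.~Riesz's device of squaring analytic functions~\cite{riesz}. Put $h=\Lo b$ and $g=(\Sigma+i)b$. Then $b_1\equiv f(D)g=ib+h$ and $b_2\equiv[1-f(D)]g=\Sigma b-h$. If $g$ has compact spectrum, $\hat b_2=e^\kappa\hat b_1$ implies $\widehat{b_2^2}=e^\kappa\widehat{b_1^2}$, and so $\int b_2^2\,\overline{b_1^2}\ge0$. By density this inequality holds for every $g\in L^4$. The integral equals $-\|b\|^4+O(\|h\|(\|b\|+\|h\|)^3)$, which proves Eq.~\eqref{lower}.

In the larger space $\mathcal X$, the solutions of $\Lo b=0$ are exactly
\begin{equation}
b=t^{-m/2}R_1(t)/\sqrt Q,\qquad R_1\text{ a polynomial of degree at most }m .
\label{null}
\end{equation}
To see this, let $\Lo b=0$ and define $b(y-i\tau)=-ie^{\tau D}f(D)g$ for $0\le\tau\le1$. This function is analytic in the strip, and by (i) it is continuous in $\tau$ with values in $\mathcal X$. Its boundary values are $b(y)$ and $b(y-i)=-i\Sigma b(y)$. Also $\sqrt Q(y-i)=i(-1)^m\Sigma\sqrt Q(y)$. By Morera's theorem, $t^{m/2}b\sqrt Q$ extends to an entire function of $y$ with period $i$, that is, to a Laurent series $\sum c_lt^l$. The means of $|b\sqrt Q|$ over unit squares of the strip are $O(e^{M\pi|{\rm Re}\,y|/2})$. Hence $c_l=0$ unless $|2l-m|\le M/2$, i.e., $0\le l\le m$. Conversely, the functions~\eqref{null} decay exponentially in the strip and obey $b(y-i)=-i\Sigma b(y)$. A shift of contour gives $\widehat{\Sigma b}=ie^\kappa\hat b$, which is $\Lo b=0$.

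Each solution~\eqref{null} is the sum of $\sum_jz_jA_j$ and an $L^4$ function, where
\begin{equation}
c\,z_j=i^{M-j}\,t_j^{-m/2}R_1(t_j)\,|Q'(y_j)|^{-1/2},\qquad t_j=e^{2\pi y_j}.
\label{z}
\end{equation}
The $z_j$ are uniquely determined, because $A_j$ is not in $L^4$ near $y_j$. These vectors form a subspace $Z\subset\mathbb C^M$ of dimension $m+1$. The $m+1$ entries with odd $j$ determine $R_1$. Hence every $z\in\mathbb C^M$ has a unique $\mu(z)\in\mathbb C^m$ such that subtracting $\mu_l$ from $z_{2l}$, for $l=1,\dots,m$, gives an element of $Z$.

The functions $e_l=\Lo A_{2l}$ lie in $L^4$. Indeed, $A$ has its spectrum in $\kappa\le0$, whereas $\sgn(y)A=c(y+i0)^{-1/2}$ has its spectrum in $\kappa\ge0$. So $[1-f(D)]A$ and $f(D)(\sgn(y)A)$ have transforms in $L^{4/3}$, and $[\Sigma-\epsilon_j\sgn(y-y_j)]A_j\in L^4$. From Eq.~\eqref{null} we conclude that
\begin{equation}
\Lo\Big(\sum_jz_jA_j+b\Big)=\sum_l\mu_le_l,\quad b\in L^4\qquad\Longrightarrow\qquad\mu=\mu(z).
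\label{solv}
\end{equation}

A core $\epsilon_jU(x-x_j)$ imposes $z_j=\epsilon_je^{-ix_j}$. We must therefore find a point of $Z$ with all $|z_j|=1$; this is where admissibility enters. The function $t^m\Pi$ is a real polynomial in $t$ of degree $2m$, and its sign can be read off as follows.

For real $y\ne y_j$, the terms of the sum in Eq.~\eqref{Pi} on either side of $y$ alternate in sign and decrease in modulus. The nearest ones have the sign of $Q$, so $\Pi>0$. At the remaining points, $\Pi(y_j)=|Q'(y_j)|/3\pi>0$. The constant and leading coefficients are positive multiples of $\sum_j(-1)^{j-1}e^{\mp\pi y_j}>0$. Negative $t$ corresponds to the line $y-i/2$, where $t^m\Pi=\frac13|t|^m\rho(y)\prod_j\cosh\pi(y-y_j)$.

Thus the polynomial is positive on the real axis exactly when the pattern is admissible. It follows that admissible patterns form an open set, that $R$ exists, and that the $\theta_j$ can be chosen continuous in $\bm y$. Moreover, for real $y$,
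\begin{equation}
|a(y)|^2=\frac13\Big|\sum_j\frac{(-1)^{j-1}}{\sinh\pi(y-y_j)}\Big|,\qquad |a(y-i/2)|^2=\frac{\rho(y)}3 .
\label{moda}
\end{equation}
With $R_1=R$, Eq.~\eqref{z} gives $|z_j|=1$. We fix the phase of $R$ by $z_{m+1}=\epsilon_{m+1}$; then $z_j=\epsilon_je^{-i\theta_j}$.

This solution is non-degenerate. For $\xi\in\mathbb R^M$ with $\xi_{m+1}=0$, put $z_j(\xi)=\epsilon_je^{-i(\theta_j+\xi_j)}$. The map $\xi\mapsto\mu(z(\xi))$, from $\mathbb R^{2m}$ to $\mathbb C^m$, vanishes at $0$. If its derivative there annihilates $\xi$, then $R_1(t_j)=\xi_jR(t_j)$ for some $R_1$ of degree at most $m$. Let bars denote conjugation of the coefficients. The polynomial $R_1\bar R-\bar R_1R$ has degree at most $2m$ and has $2m+1$ roots, so it vanishes. Since $R$ and $\bar R$ are coprime, $R_1$ is a constant multiple of $R$. All the $\xi_j$ are then equal, and so $\xi=0$. The derivative is therefore invertible.

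We can now assemble the profile by a Lyapunov--Schmidt reduction. Take $x_j$ as in (A), put $X_j=x_j+\xi_j$ with $|\xi|\le1$, and define
\begin{equation}
V=\sum_j\epsilon_jU(x-X_j)=S+\sum_j\epsilon_jW_j,\qquad S=\sum_js_j\epsilon_j=\pm1 .
\end{equation}
Here $s_j$, $W_j$, and $F_j$ are $s$, $W$, and $F$ translated to $X_j$. Then
\[
V^2-1=\sum_jF_j+2\sum_j(\epsilon_jS-s_j)W_j+\sum_{i\ne j}\epsilon_i\epsilon_jW_iW_j .
\]
The $X_j$ are separated by distances of order $n$, and $\epsilon_jS=s_j$ between the neighbors of $X_j$. By Eq.~\eqref{core} the last two sums are $O(n^{-1/4})$ in $L^4$. By Eq.~\eqref{edges} the transforms of $\chi_nF$ and $\eta_nU$ are $O(n^{-1/4})$ in $L^{4/3}$. The Hausdorff--Young inequality thus gives the first of the two estimates
\begin{equation}
\|\Phi(V)\|\le Cn^{-1/4},\qquad \|\chi_n(w_1w_2)\|\le C\|w_1\|\,\|w_2\| .
\label{errors}
\end{equation}
It also gives the second, because $\chi_n$ is bounded in $L^4(dk)$ and $\|w_1w_2\|_2\le\|w_1\|\|w_2\|$.

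For real $w\in L^4$ and $\mu\in\mathbb C^m$ let
\[
L_nw=\chi_n(Vw)-\eta_nw,\qquad B_n\mu=2\,{\rm Re}\,\env^{-1}\sum_l\mu_le_l,\qquad \Lambda_jw=(\sigma*w)(X_j).
\]
The key linear estimate is that, for large $n$ and uniformly in $\xi$,
\begin{equation}
\|w\|+n^{-1/4}|\mu|\le C\big(\|L_nw-B_n\mu\|+|\Lambda w|\big).
\label{apriori}
\end{equation}
Suppose, to the contrary, that along some sequence the left side equals $1$ and the bracket tends to $0$. We pass to subsequences freely and reach a contradiction in four steps.

First, $n^{-1/4}\env w\rightharpoonup b$ in $L^4$ and $n^{-1/4}\mu\to\mu^0$. The functions $V(ny)$ tend boundedly to $\Sigma(y)$, and the rescaled multipliers and their adjoints converge strongly by (i). The conjugate term in $\env B_n\mu$ carries a factor $e^{-2iny}$ and disappears in the weak limit. Hence $\Lo b=\sum\mu^0_le_l$, and Eq.~\eqref{solv} with $z=0$ gives $\mu^0=0$. Thus $\|L_nw\|\to0$ and $\|w\|\to1$.

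Second, take a smooth partition $1=\zeta_0+\zeta_++\zeta_-+\zeta_\infty$ of the $k$ axis, with $\zeta_-(k)=\zeta_+(-k)$. The supports of $\zeta_0$, $\zeta_\pm$, and $\zeta_\infty$ lie in $|k|<1$, $|k\mp1|<1/2$, and $|k|>1$, respectively. The multipliers $\zeta_\infty\chi_n$ and $\zeta_\infty(\eta_n-i\sgn k)$ tend to $0$ in norm by (i). Hence $\|\zeta_\infty w\|\to0$.

Third, let $v$ be a weak limit of $w(\cdot+X_j)$. Since $V(\cdot+X_j)\to\epsilon_jU$ boundedly, we have $\epsilon_jP(Uv)=i\sgn(D)(1-P)v$. The two sides lie in the ranges of $P$ and $1-P$, so both vanish. Also $v(0)=\lim\Lambda_jw=0$, and Eq.~\eqref{nondeg} gives $v=0$. Because $1-\zeta_\infty$ is a convolution with a Schwartz kernel, $w\to0$ in $L^4$ on each fixed-size neighborhood of each $X_j$. It follows that $\|(V-S)w\|\to0$. It also follows that the commutator $[\zeta,S]w$ tends to $0$ for $\zeta=\zeta_0,\zeta_+$. Indeed, the kernel $\check\zeta(x-x')[S(x')-S(x)]$ vanishes unless some $X_j$ lies between $x$ and $x'$. The part of $w$ at distance more than $\ell$ from all the $X_j$ therefore contributes at most $2\|w\|\int_{|x|>\ell}|\check\zeta|$, which is small for large $\ell$.

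Fourth, we apply $\zeta_0$ and $\zeta_+$ to the relation $\chi_n(Sw)-\eta_nw\to0$. The first gives $S\zeta_0w\to0$. The second, with the convergence in total variation noted after Eq.~\eqref{Phi}, gives
\[
f(n(D-1))(S\zeta_+w)-i[1-f(n(D-1))]\zeta_+w\to0 .
\]
Conjugation by $\env$ turns this operator into $\Lo$, with $S(ny)$ in place of $\Sigma$. Hence $\|\zeta_+w\|\to0$ by Eq.~\eqref{lower}. Since $w$ is real, $\|\zeta_-w\|\to0$ as well. Thus $\|w\|\to0$, a contradiction, and Eq.~\eqref{apriori} is proved.

The equation $Tw=w$ has $\alpha$ growing modes, and $Tw=-w$ has $\alpha-1$. By (iii) and duality, $V-T:L^4\to W^{-n,4}$ has index $1$. By (i), $\chi_n:W^{-n,4}\to L^4$ is an isomorphism, so $L_n=\chi_n(V-T)$ has index $1$ on $L^4$. The map $(w,\mu)\mapsto(L_nw-B_n\mu,\Lambda w)$ then has real index $1+2m-M=0$, and Eq.~\eqref{apriori} makes it invertible. We now solve
\begin{equation}
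\Phi(V+w)\equiv\Phi(V)+L_nw+\tfrac12\chi_n(w^2)=B_n\mu,\qquad\Lambda w=0 .
\label{red}
\end{equation}
By Eqs.~\eqref{errors} and \eqref{apriori} and the contraction principle, there is a solution with $\|w\|\le Cn^{-1/4}$ and $|\mu|\le C$. It is unique in this ball and continuous in $\xi$. We denote its second component by $\mu_n(\xi)$.

To find the limit of $\mu_n$, let $n\to\infty$ along any sequence of parameters converging to $\xi$, and put $r=V+w-S$. The envelopes $\env w$ are bounded in $L^4$. By Eq.~\eqref{A}, along a subsequence, $\env r\rightharpoonup\sum_jz_j(\xi)A_j+b$ in $\mathcal X$, with $b\in L^4$. We have
\[
\Phi(V+w)=\chi_n(Sr)-\eta_nr+\tfrac12\chi_n(r^2)-\eta_nS .
\]
The envelope of the last term has a transform of size $O(n^{-1/2})$. The envelope of $r^2$ tends to $0$ in $L^{3/2}+L^2$, because $\|\env(w^2)\|_2=O(n^{-1/2})$ and, by Eq.~\eqref{core}, $\|\env(W_j^2)\|_{3/2}=O(n^{-1/6})$. In the limit, Eq.~\eqref{red} therefore becomes the hypothesis of Eq.~\eqref{solv}. Hence $\mu_n(\xi)\to\mu(z(\xi))$, uniformly in $\xi$. The limit has a non-degenerate zero at $\xi=0$. By the Brouwer degree, $\mu_n$ has a zero $\xi^{(n)}\to0$ for all large $n$.

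At this zero, $u=V+w$ satisfies $Tu=(u^2-1)/2$. The spectra of $V$ and $V^2$ lie in $[-2,2]$, so
\[
w=\sigma*w+h_n(D)(Vw+w^2/2),\qquad h_n=(1-\hat\sigma)/(ik^n).
\]
Both $h_n$ and $kh_n$ are bounded in $H^1$, so their kernels are bounded in $L^1\cap L^2$. Thus $w$ and $w'$ are continuous, vanish at infinity, and are uniformly $O(n^{-1/4})$. Hence $u$ is a smooth profile, and $u(ny)\to\Sigma(y)$. Equation~\eqref{core} and $U'(0)>0$ show that it has exactly $M$ zeros, which are simple and lie at $x_j+o(1)$.

If the pattern is symmetric, then $\Pi$ is even and the roots of $R$ are invariant under $t\mapsto1/\bar t$. Hence $\arg p(y)-\arg p(0)$ is odd and $\theta_{M+1-j}=-\theta_j$. For symmetric $X_j$, Eq.~\eqref{red} is invariant under $w(x)\mapsto-w(-x)$, $\mu_l\mapsto\bar\mu_{m+1-l}$; here we use $A(y)=-\overline{A(-y)}$. By uniqueness, $w$ is odd and $\mu_n$ lies in the fixed subspace, whose real dimension is $m$. The symmetric $\xi$ also form an $m$-dimensional space. The degree argument between these two spaces gives an odd profile.

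To count the profiles, let $\mathcal K$ be a compact set of admissible patterns, whose boundary has zero volume. For each $\bm q\in2\pi\mathbb Z^{2m}\cap n\mathcal K$, take $\bm x=\bm q+\bm\theta(\bm q/n)$. The construction works along any sequence of $n$. By compactness it therefore works for all these $\bm q$ once $n$ is large, with a uniform $o(1)$. Since $\bm\theta$ is bounded and uniformly continuous, distinct $\bm q$ give vectors $\bm x$ that are at least $2\pi-o(1)$ apart. The profiles are thus not translates of one another, and their number is $[1+o(1)]\,{\rm Vol}(\mathcal K)(n/2\pi)^{2m}$. The region~\eqref{narrow} has volume $(\ln2/\pi)^{2m}/(2m)!$, and its symmetric part has $m$-dimensional volume $(\ln2/2\pi)^m/m!$. Exhausting these regions gives Eq.~\eqref{count} and completes the proof of (A).

We come now to the spectra. For the profiles just constructed, every weak limit of $\env r$ is a null function of $\Lo$ with coefficients $z_j(0)$, so it equals $a$. Since $\env S\to0$ as a distribution, $\env u\to a$. Put $\Gamma_n(\kappa)=(1+\kappa/n)_+^\alpha\,\widehat{\env u}(\kappa)$. By Eq.~\eqref{diss}, $\|\Gamma_n\|_2^2=2\pi/3$. The weak limit of $\Gamma_n$ is $e^{\kappa/2}\hat a$, the transform of $a(y-i/2)$. By Eq.~\eqref{moda} and $\int\rho=1$, this limit also has squared norm $2\pi/3$. The convergence is therefore strong in $L^2$, and Eq.~\eqref{bottle} follows. It follows too that $\sqrt n\,u^{(\alpha)}(ny)-2\,{\rm Re}[i^\alpha e^{iny}a(y-i/2)]\to0$ in $L^2$. Squaring gives the dissipation density $\frac23\rho$, and (B) is proved.

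Each of these profiles thus has a bottleneck whose height grows at least linearly with $\alpha$. Its shape records the internal structure of the layer. The remainder $a-\sum z_jA_j$ has an integrable derivative, so
\begin{equation}
\tfrac14|\hat a(\kappa)|^2=\frac1{3|\kappa|}\Big|\sum_j\epsilon_je^{-i(\theta_j+\kappa y_j)}\Big|^2+O(|\kappa|^{-3/2})\qquad(\kappa\to-\infty).
\label{fringes}
\end{equation}
The inertial side of the bottleneck carries interference fringes, whose highest frequency is $y_M-y_1$. Patterns of different widths therefore have different limiting bottlenecks, although they share the same $\alpha$, velocity jump, and total dissipation. They also differ at much smaller wavenumbers, because $-\frac12\widehat{u'}(\kappa/n)\to\sum_j(-1)^{j-1}e^{-i\kappa y_j}$ as a distribution. For equal spacings $d$, the maximum of $E^c$ over any fixed neighborhood of $nk=\pi/d$ is thus at least $M^2-o(1)$. This excess of energy lies far below the wavenumber $k\simeq1$ of the oscillations.

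It remains to prove (C). We first show that all profiles with $n\ge3$ are uniformly bounded. Let $N=\sup|u|\ge1$. Kolmogorov's inequality, whose constant does not depend on $n$, gives $|u'|\le CN^{1+1/n}$. Hence $\sup\varphi*u^2\ge N^{2-1/n}/C$. Equation~\eqref{ode} and Bernstein's inequality give $\varphi*u^2\le1+CN$, and so $N\le C$.

Let $\psi\ge0$ be a Schwartz function with spectrum in $[-\beta,\beta]$, and put $\phi=\psi*\sech\pi y$. Then $\hat\psi=\hat\phi\cosh(\kappa/2)$, i.e., $\psi=\sum_{l\ \rm even}(-1)^{l/2}\phi^{(l)}/(2^ll!)$. We multiply Eq.~\eqref{ode} by $\phi(x/n)u'$ and integrate by parts:
\begin{equation}
\sum_{l<\alpha}\binom{\alpha-1}{l}n^{-l}\int\phi^{(l)}(x/n)\,u^{(\alpha-l)}u^{(\alpha)}dx
=-\int\phi'(y)\Big(\frac{u^3}6-\frac u2\Big)(ny)\,dy\ \longrightarrow\ \frac23\int\psi\rho\,dy .
\label{local}
\end{equation}
The coefficients on the left tend to $1/(2^ll!)$ and are bounded by this value. The $L^2$ and $L^\infty$ norms of $\phi^{(l)}$ are at most $C\beta^l$.

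Fix $\delta<1/4$ and put $u_*=\zeta(D)u$. Here $0\le\zeta\le1$ is smooth and even, is supported within $\delta$ of $k=\pm1$, and equals $1$ within $\delta/2$ of these points. By Eq.~\eqref{diss}, $\|u_*^{(\alpha-l)}\|_2\le2^l$. Bernstein's inequality bounds the $j$th derivative of the low-wavenumber part of $u-u_*$ by $C_\delta(1-\delta/2)^j$. The Bohr--Favard inequality and the bound on $u^{(n)}$ bound that of the high-wavenumber part by $C_\delta(1+\delta/2)^{j-n}$. Hence $|(u-u_*)^{(j)}|\le C_\delta(1+\delta/2)^{-j}$ for $j\le\alpha$. Replacing $u$ by $u_*$ on the left of Eq.~\eqref{local} therefore costs only $O(\sqrt n\,(1+\delta/2)^{-\alpha})$.

Put $v=u_*^{(\alpha)}$. Then $u_*^{(\alpha-l)}$ differs from $(i\sgn D)^{-l}v$ by at most $(1-\delta)^{-l}-1$ in $L^2$, and these errors sum to $O(\delta)$. For odd $l$, the product $v\,(i\sgn D)^{-l}v$ has its spectrum near $k=\pm2$ and does not contribute for large $n$. The even terms sum to $\int\psi(x/n)v^2dx+o(1)$, and this integral is non-negative. Letting $n\to\infty$ and then $\delta\to0$, we find $\int\psi\rho\ge0$. Such functions $\psi$ approximate any point mass, so $\rho\ge0$. This proves (C).

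We have answered the uniqueness question of Ref.~\cite{frisch13} in the negative for large $\alpha$, and we have obtained the amplitude of the oscillations and the bottleneck for each of the new layers. The locking of fronts by oscillatory tails is familiar in pattern formation~\cite{coullet}, and waves emitted by shocks are known to drive the thermalization of the truncated Burgers equation~\cite{tygers}. The bound states found here have a special feature: an antishock cannot exist alone, because its total dissipation would be negative. It is sustained by the waves of the neighboring shocks, and it can be sustained as long as the dissipation density $\frac23\rho$ stays positive. Our proof gives no explicit threshold in $\alpha$, and it does not address the stability of these layers or their occurrence in forced or turbulent flows. If the leading-order formulas are extrapolated to moderate $\alpha$, which we have not justified, the limit $\cosh\pi d=2$ and the corresponding spacing $3\pi/2$ suggest that three-zero profiles first appear near $\alpha=6$ or $7$. This is within the range used in the simulations of Ref.~\cite{frisch13}, so a numerical search for them should be feasible.

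\end{document}
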